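\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\title{Unavoidable patterns in multicolored hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ep}{\varepsilon}
\newcommand{\expected}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}
\maketitle

\begin{abstract}
Color the edges of a large complete $d$-uniform hypergraph with $r$ colors, using each color on at least an $\ep$ fraction of the edges. One can then find a few disjoint sets of size $k$ which together span all the colors, and on which the color of an edge depends only on how many vertices it has in each set. We prove that a tower of height $d$ in $O(k)$ vertices is enough, just as in the Erd\H{o}s--Rado bound for a single monochromatic clique. This solves a problem posed by Fox and Sudakov in 2008, and for $r\geq 4$ it is best possible up to the constant at the top of the tower. For triple systems our bound is $\ep^{-O(k^2)}2^{2^{O(k)}}$, in which the exponent of $\ep$ also has the optimal order. This answers a question of Bowen, Lamaison and M\"uyesser in a stronger form. We also answer their second question, by finding patterns made of Cantor sets in Lebesgue measurable colorings of pairs of reals.
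\end{abstract}

\section{Introduction}

Ramsey's theorem finds a monochromatic clique in every coloring of a large complete hypergraph. Write $K_n^{(d)}$ for the complete $d$-uniform hypergraph on $n$ vertices, and $R_d(k;r)$ for the least $n$ such that every $r$-coloring of its edges contains a monochromatic $K_k^{(d)}$. Define the towers $T_1(x)=x$ and $T_{j+1}(x)=2^{T_j(x)}$. For $d\geq 3$ and large $k$, the theorem of Erd\H{o}s and Rado \cite{ER} and the stepping-up construction \cite{EHR,GRS} give
\begin{equation}\label{eq:ramsey}
R_d(k;r)\leq T_d(Ck)\quad\text{for all } r,\qquad R_d(k;r)\geq T_d(ck)\quad\text{for } r\geq 4,
\end{equation}
where $C,c>0$ depend only on $d$ and $r$. It is an old conjecture of Erd\H{o}s, Hajnal and Rado that the lower bound holds for two colors too; see the survey \cite{CFS}.

When no color is rare, one expects to find a structure that is nearly as simple as a monochromatic clique but displays every color.

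\begin{definition}
An $r$-coloring of the edges of $K_n^{(d)}$ is $\ep$-balanced if every color is used at least $\ep\binom{n}{d}$ times. For a family $\F$ of colored $d$-uniform hypergraphs, $R^r_\ep(\F)$ is the least $N$ such that, whenever $n\geq N$, every $\ep$-balanced $r$-coloring of $K_n^{(d)}$ contains a member of $\F$.
\end{definition}

\begin{definition}
A family of disjoint vertex sets $V_1,\dots,V_p$ is \emph{homogeneous} if the color of each edge $e\subseteq V_1\cup\dots\cup V_p$ is determined by its \emph{profile} $(|e\cap V_1|,\dots,|e\cap V_p|)$. For $k\geq d$, let $\F_k^{r,d}$ consist of the $r$-colored complete $d$-uniform hypergraphs that have a homogeneous partition into parts of size $k$ such that all $r$ colors occur, and some color disappears whenever a part is deleted.
\end{definition}

A member of $\F_k^{r,d}$ has at most $rd$ parts. By enlarging its parts, we obtain arbitrarily large colorings that are $\ep$-balanced for some $\ep=\ep(r,d)>0$. So for small $\ep$, nothing beyond these patterns can be guaranteed.

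For graphs the growth of $R_\ep^r(\F_k^{r,2})$ is understood. Bollob\'as conjectured that it is finite for two colors, and Cutler and Mont\'agh \cite{CM} proved this. Fox and Sudakov \cite{FS} showed that it equals $\ep^{-\Theta(k)}$, and Bowen, Lamaison and M\"uyesser \cite{BLM} extended their result to any fixed number of colors.

For hypergraphs much less was known. Fox and Sudakov \cite{FS} stated the qualitative theorem for two colors, and ended their paper by asking for an upper bound like the Erd\H{o}s--Rado bound $T_d(Ck)$. A full proof of the qualitative theorem was given by Kwan, Sudakov and Tran \cite{KST}, who applied it to anticoncentration of subgraph statistics. It has since been used in discrepancy theory \cite{LTY}. That proof, and a second one sketched for $d=3$ in \cite{BLM}, apply Ramsey's theorem many times in succession and give towers much taller than $d$. Bowen, Lamaison and M\"uyesser \cite[Question 1]{BLM} singled out the case $d=3$, $r=2$, and asked whether $(1/\ep)^{2^{Ck}}$ vertices suffice. Our main result solves the problem for every uniformity and every number of colors.

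\begin{theorem}\label{thm:main}
For all $d\geq 3$ and $r\geq 2$ there is a constant $C$ such that, for all $k\geq d$ and $0<\ep<1/r$,
\[
R_\ep^r(\F_k^{r,d})\leq \ep^{-T_{d-2}(Ck)^{d-1}}\cdot T_d(Ck).
\]
In particular, $R_\ep^r(\F_k^{r,3})\leq \ep^{-C^2k^2}\,2^{2^{Ck}}$.
\end{theorem}

The first factor is negligible unless $\ep$ is extremely small. For every $\ep\geq 1/T_d(k)$ the bound is at most $T_d(C'k)$, with $C'$ depending only on $d$ and $r$. For every $\ep$ it is at most $(1/\ep)^{T_{d-1}(C'k)}$, which for $d=3$ is the bound proposed in \cite{BLM}. The two-color problem is stated in \cite{FS,BLM} for patterns with exactly $d$ parts, and our proof gives that form as well. In the other direction we have the following.

\begin{proposition}\label{prop:lower}
For all $d\geq 3$ and $r\geq 2$ there are $c>0$ and $k_0$ such that, for all $k\geq k_0$ and $0<\ep<1/r$,
\[
R_\ep^r(\F_k^{r,d})\geq \max\left\{\ep^{-ck^{d-1}},\ R_d\big(\lceil k/(rd)\rceil;r\big)\right\}.
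\]
\end{proposition}

Together with \eqref{eq:ramsey}, these results show that for $r\geq 4$ and fixed $\ep$,
\[
R_\ep^r(\F_k^{r,d})=T_d(\Theta(k)).
\]
For triple systems and $r\geq4$ they determine the dependence on both parameters at once:
\[
\log_2 R_\ep^r(\F_k^{r,3})=\Theta\big(k^2\log(1/\ep)\big)+2^{\Theta(k)}.
\]
With two or three colors we do not determine the tower height. However, a bound $T_d(o(k))$ there would disprove the Erd\H{o}s--Hajnal--Rado conjecture.

The case $d=3$ also has a Tur\'an-type reading, for any $r\geq2$. Once $n\geq 2^{2^{C'k}}$, having $n^{3-c'/k^2}$ triples of each color forces a member of $\F_k^{r,3}$, and the order $1/k^2$ cannot be improved. For two-colored graphs, Gir\~ao and Narayanan \cite{GN} proved that $O_k(n^{2-1/k})$ edges of each color suffice.

We deduce Theorem \ref{thm:main} from a density version of the product Ramsey theorem. It places a homogeneous family inside any prescribed dense sets of tuples.

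\begin{theorem}\label{thm:density}
For all $d\geq 3$ and $r,m,h\geq 1$ there is a constant $C$ with the following property. Let $k\geq 1$, $0<\gamma\leq 1$ and
\[
n\geq \gamma^{-T_{d-2}(Ck)^{h-1}}\cdot T_d(Ck),
\]
and let $E_1,\dots,E_m\subseteq[n]^h$ each have at least $\gamma n^h$ elements. Then every $r$-coloring of the $d$-subsets of $[n]$ has a homogeneous family of $mh$ disjoint $k$-sets $V_{i,j}$ such that $V_{i,1}\times\dots\times V_{i,h}\subseteq E_i$ for every $i\in[m]$.
\end{theorem}

For instance, let $m=1$ and let $E_1$ be the set of labeled copies of a fixed colored hypergraph $H$. If these copies have positive density, then we obtain a homogeneous blow-up of $H$ with parts of size $\Omega(\log^{(d-1)}n)$, where $\log^{(j)}$ is the $j$-fold iterated logarithm. By \eqref{eq:ramsey} this order cannot be improved in general. For graphs, homogeneous blow-ups of logarithmic size were found by Kam\v{c}ev and M\"uyesser \cite{KM}, building on a theorem of Nikiforov \cite{Nik}. If only the edges of the blow-up itself are constrained, much larger parts are possible in hypergraphs; see Mubayi \cite{Mub}.

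\bigskip
Bowen, Lamaison and M\"uyesser also proved an infinite version of their theorem for colorings with the Baire property. They asked \cite[Question 2]{BLM} whether it remains true with measure in place of category. It does.

\begin{theorem}\label{thm:measure}
Let $f:[\mathbb{R}]^2\to[r]$ be a coloring whose color classes, viewed as symmetric subsets of $\mathbb{R}^2$, are Lebesgue measurable and non-null. Then there are disjoint Cantor sets $C_1,\dots,C_{2r}$ such that $f$ is constant on every $[C_i]^2$ and on every $C_i\times C_j$ with $i\neq j$, and $f$ takes the value $i$ on $C_{2i-1}\times C_{2i}$ for each $i\in[r]$.
\end{theorem}

Theorems \ref{thm:density} and \ref{thm:measure} rest on the same operation: one coordinate of a random tuple is replaced by several copies that are independent given the other coordinates. Throughout, implicit constants may depend on $d,r,m,h$ and on the numbers $p$ and $q$ of parts and colors, but never on $k,s,n,\gamma$ or $\ep$.

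\section{Proof of Theorems \ref{thm:main} and \ref{thm:density}}

The natural approach has two stages. First, a theorem of Erd\H{o}s \cite{Er64} gives a box with sides of order $(\log n)^{1/(h-1)}$ inside each $E_i$. Second, the product Ramsey theorem makes the sides homogeneous. The second stage can be done with a tower of height $d$, by running $d$ rounds of the Erd\H{o}s--Rado argument on all the sides together (Corollary \ref{cor:product}). But the first stage then adds another exponential, and it raises $1/\gamma$ to the power of the entire tower.

We instead perform the first two rounds while the boxes are being built. We construct random boxes with much shorter sides, and show that with small but sufficient probability the outcome of those two rounds is already present. The distribution of the boxes does not depend on the coloring, so this probability does not depend on $\gamma$. The density matters only when we check that the chosen vertices are distinct.

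The random boxes come from conditionally independent copies, as in the entropy approach to Sidorenko's conjecture \cite{CKLL,Sze}. The probability is estimated by the averaging argument of Erd\H{o}s \cite{Er62} for Ramsey multiplicity. Passing through a partially homogeneous structure is also a feature of the multidimensional Ramsey theorem of Gir\~ao, Kronenberg and Scott \cite{GKS}.

\begin{definition}
Let $P$ and $Y$ be disjoint sets, with $Y$ linearly ordered, and suppose the $j$-subsets of $P\cup Y$ are colored. For $\ell\leq j$, we say that $Y$ is \emph{$\ell$-stable over $P$} if the following holds for every $(j-\ell)$-set $A\subseteq P\cup Y$: the color of $A\cup B$ is the same for all $\ell$-sets $B\subseteq Y$ that lie entirely above $A\cap Y$. We say that $Y$ is \emph{stable over $P$} if it is both $1$-stable and $2$-stable over $P$.
\end{definition}

These properties are inherited by subsets of $Y$. The next lemma is one round of the Erd\H{o}s--Rado argument \cite{ER}, in the presence of a set $P$ of parameters.

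\begin{lemma}\label{lem:ER}
Let $j\geq 2$, let $X$ be a linearly ordered set disjoint from $P$, and color the $j$-subsets of $P\cup X$ with $q$ colors. If $|X|\geq w\,q^{(|P|+w)^{j-1}}$, then some $w$-subset of $X$ is $1$-stable over $P$.
\end{lemma}

\begin{proof}
Call two elements of $X$ equivalent with respect to a family of $(j-1)$-sets if they extend each set of the family to $j$-sets of the same color. Let $X_0$ be a largest class of $X$ with respect to the $(j-1)$-subsets of $P$. Given $X_l$, put $y_{l+1}=\min X_l$. Let $X_{l+1}$ be a largest class of $X_l\setminus\{y_{l+1}\}$ with respect to the $(j-1)$-subsets of $P\cup\{y_1,\dots,y_{l+1}\}$ that contain $y_{l+1}$. By induction,
\[
|X_l|\geq |X|\,q^{-\binom{|P|+l}{j-1}}-l,
\]
which is positive for $l<w$. Hence $y_1<\dots<y_w$ are defined. All of $y_{l+1},\dots,y_w$ lie in $X_l$, so they extend each $(j-1)$-subset of $P\cup\{y_1,\dots,y_l\}$ in the same color.
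\end{proof}

\begin{corollary}\label{cor:stable}
For all $d\geq 3$ and $p,q\geq 1$ there is an integer $B_0$ such that the following holds for all $s\geq 2$. If $|P|\leq ps$ and $X$ is a linearly ordered set of size $T_3(B_0s^{d-2})$ disjoint from $P$, then for every $q$-coloring of the $d$-subsets of $P\cup X$, some $s$-subset of $X$ is stable over $P$.
\end{corollary}

\begin{proof}
Call the coloring $\chi$, and let $w=1+s\,q^{((p+1)s)^{d-2}}=2^{O(s^{d-2})}$. If $B_0$ is large then $|X|\geq w\,q^{(ps+w)^{d-1}}$, so Lemma \ref{lem:ER} gives a $w$-set $Y\subseteq X$ that is $1$-stable over $P$. Let $y^*=\max Y$, and color the $(d-1)$-subsets of $P\cup (Y\setminus\{y^*\})$ by $\psi(A)=\chi(A\cup\{y^*\})$. A second application of the lemma gives an $s$-set $S\subseteq Y\setminus\{y^*\}$ that is $1$-stable over $P$ for $\psi$.

As a subset of $Y$, the set $S$ is $1$-stable for $\chi$. Now let $A\subseteq P\cup S$ have size $d-2$, and let $x<y$ be elements of $S$ above $A\cap S$. Then
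\[
\chi(A\cup\{x,y\})=\chi(A\cup\{x,y^*\})=\psi(A\cup\{x\}),
\]
and the last expression does not depend on $x$. So $S$ is also $2$-stable for $\chi$.
\end{proof}

\begin{corollary}\label{cor:product}
For all $j,p,q\geq 1$ there is an integer $C_0$ such that the following holds for all $k\geq1$. If $V_1,\dots,V_p$ are disjoint sets of size at least $T_j(C_0k)$, then every $q$-coloring of the $j$-subsets of their union has a homogeneous family of $k$-sets $U_i\subseteq V_i$.
\end{corollary}

\begin{proof}
We use induction on $j$, the case $j=1$ being the pigeonhole principle. Let $j\geq 2$. Let $C_1$ be the constant for $j-1$, $p$ and $q^p$, and put $w=T_{j-1}(C_1k)$. For large $C_0$ we have $w\,q^{(pw)^{j-1}}\leq T_j(C_0k)$.

Order the union so that $V_1<\dots<V_p$. For $i=1,\dots,p$ in turn, Lemma \ref{lem:ER} gives a $w$-set $W_i\subseteq V_i$ that is $1$-stable over $W_1\cup\dots\cup W_{i-1}$. Assign a vector in $[q]^p$ to each $(j-1)$-subset $A$ of $W_1\cup\dots\cup W_p$. Its $i$th coordinate is the common color of the sets $A\cup\{y\}$ with $y\in W_i$ above $A$, or $1$ if there is no such $y$. By induction there are $k$-sets $U_i\subseteq W_i$ that are homogeneous for this vector coloring.

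Consider two $j$-subsets of $U_1\cup\dots\cup U_p$ with the same profile. Their largest elements lie in the same part $U_i$. Removing those elements leaves two sets with the same profile, and hence with the same vector. The $i$th coordinate of that vector is the color of both $j$-sets.
\end{proof}

We come to the main step. Its dependence on $\gamma$ is the same as in Erd\H{o}s's theorem on boxes, where no coloring is involved.

\begin{proposition}\label{prop:key}
For all $d\geq 3$ and $r,m,h\geq 1$ there is a constant $B$ with the following property. Let $s\geq 2$, $0<\gamma\leq1$ and
\[
n\geq\gamma^{-s^{h-1}}\cdot T_3(Bs^{d-2}).
\]
Let $E_1,\dots,E_m\subseteq[n]^h$ each have at least $\gamma n^h$ elements, and let $\chi$ be an $r$-coloring of the $d$-subsets of $[n]$. Put $p=mh$. Then there are disjoint $s$-sets $V_1,\dots,V_p\subseteq[n]$, and a linear order on their union with $V_1<\dots<V_p$, such that:
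\begin{enumerate}[(i)]
\item $V_{(i-1)h+1}\times\dots\times V_{ih}\subseteq E_i$ for every $i\in[m]$;
\item for $x_1<\dots<x_d$ in the union, $\chi(\{x_1,\dots,x_d\})$ is determined by $x_1,\dots,x_{d-2}$ and the parts that contain $x_{d-1}$ and $x_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{The random construction.} We have $p$ \emph{positions}, divided into $m$ \emph{blocks} of $h$ consecutive positions. At time $t\in\{0,\dots,p\}$, each of the positions $1,\dots,t$ has $s$ linearly ordered \emph{slots}, and each later position has a single slot. A \emph{state} places a vertex of $[n]$ in every slot, with repetitions allowed.

We define random states $\Omega_0,\dots,\Omega_p$. In $\Omega_0$, the $i$th block holds a uniformly random element of $E_i$, and the blocks are independent. For $t\geq1$, write $\Omega_{t-1}=(X,Z)$, where $X$ is the vertex in position $t$ and $Z$ is the rest of the state. To form $\Omega_t$, keep $Z$, and fill the $s$ slots of position $t$ with independent samples from the conditional distribution of $X$ given $Z$. The construction has two basic properties.
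\begin{enumerate}[(P1)]
\item If we discard from $\Omega_t$ all but one prescribed slot of position $t$, the result is distributed as $\Omega_{t-1}$.
\item The blocks are independent at all times. In particular, the conditional distribution used at time $t$ depends only on the block that contains position $t$.
\end{enumerate}
The first is immediate, and the second follows by induction on $t$. By repeated use of (P1), any fixed choice of one slot from each position of $\Omega_p$ is distributed as $\Omega_0$. Thus (i) holds with probability $1$ when $V_t$ is the set of vertices in position $t$.

Given a state, color each set of $d$ slots by the $\chi$-color of the vertices it holds if these are distinct, and by a new color $0$ otherwise. Call a state at time $t$ \emph{good} if the following holds for every $i\leq t$ and every set $Q$ consisting of one slot from each of the positions $i+1,\dots,p$: the slots of position $i$ are stable over the set formed by $Q$ and all the slots of positions $1,\dots,i-1$.

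We will show that $\Omega_p$ is more likely to be good than to contain a repeated vertex.

\medskip
\textbf{The probability of being good.} Let $L=T_3(B_0s^{d-2})$, with $B_0$ given by Corollary \ref{cor:stable} for $q=r+1$. Let $\rho_t$ be the probability that $\Omega_t$ is good, so that $\rho_0=1$. For $t\geq1$, a state at time $t$ is good if and only if:
\begin{enumerate}[(a)]
\item each of the $s$ states obtained by keeping just one slot of position $t$ is good, and
\item the slots of position $t$ are stable over the set of all other slots.
\end{enumerate}
Write $\Omega_{t-1}=(X,Z)$ as before, and let $\theta(z)$ be the probability that $\Omega_{t-1}$ is good given $Z=z$. Given $Z=z$, event (a) has probability $\theta(z)^s$. Suppose $\theta(z)>0$ and condition on (a) as well. The $s$ new vertices are then independent samples from a single distribution $\lambda$, namely that of $X$ given that $Z=z$ and $\Omega_{t-1}$ is good.

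Imagine placing $L$ independent samples from $\lambda$ in $L$ ordered slots alongside $z$. Since $z$ occupies at most $ps$ slots, Corollary \ref{cor:stable} shows that some $s$ of the $L$ slots are always stable over the slots of $z$. Every choice of $s$ slots holds a sample from $\lambda^s$. So a sample from $\lambda^s$ satisfies (b) with probability at least $1/\binom{L}{s}\geq L^{-s}$. By convexity,
\[
\rho_t\geq L^{-s}\,\expected\left[\theta(Z)^s\right]\geq(\rho_{t-1}/L)^s.
\]
It follows that
\begin{equation}\label{eq:good}
\rho_p\geq L^{-(s+s^2+\dots+s^p)}\geq \rho:=L^{-2s^p}.
\end{equation}

\medskip
\textbf{The probability of a repetition.} Let $\eta=\rho/(p^2s^{h+1})$. We have $\log_2L=2^{B_0s^{d-2}}$, and any fixed power of $s$ is $2^{O(s^{d-2})}$. So if $B$ is large, our assumption on $n$ gives
\begin{equation}\label{eq:n}
n\geq(\gamma\eta)^{-s^{h-1}}\eta^{-1}.
\end{equation}
We claim that any two given slots of $\Omega_p$ hold the same vertex with probability at most $2s^{h-1}\eta$.

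If the slots belong to different positions, then by (P1) we may compute in $\Omega_0$. At most $n^{h-1}$ elements of $E_i$ agree in two given coordinates, and at most $n^{h-1}$ have a given vertex in a given coordinate. So whether or not the positions lie in the same block, the probability is at most $1/(\gamma n)\leq\eta$.

For two slots of one position, (P1) and (P2) allow us to consider the block of that position on its own. For $0\leq a\leq h$, let $\omega_a$ be the content of this block after its first $a$ positions have been expanded. Let $f_a$ be the density of $\omega_a$ with respect to the uniform probability measure on $[n]^{as+h-a}$. Then $f_0\leq1/\gamma$.

For $a\geq1$, write $\omega_{a-1}=(X,Y)$, where $X$ is the vertex in the $a$th position of the block. Let $g_a$ be the density of $Y$, again with respect to the uniform probability measure. When $g_a(y)>0$,
\begin{equation}\label{eq:density}
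\prob[X=x\mid Y=y]=\frac{f_{a-1}(x,y)}{n\,g_a(y)},\qquad
f_a(x_1,\dots,x_s,y)=g_a(y)^{1-s}\prod_{l=1}^sf_{a-1}(x_l,y).
\end{equation}
Because $g_a$ is the density of $Y$, we also have $\prob[g_a(Y)<\eta]\leq\eta$.

Put $M_a=\eta(\gamma\eta)^{-s^a}$ and $\pi_a=\prob[f_a(\omega_a)>M_a]$. Then $M_0=1/\gamma$ and $M_a=\eta^{1-s}M_{a-1}^s$. By \eqref{eq:density}, if $f_a(x_1,\dots,x_s,y)>M_a$, then either $g_a(y)<\eta$ or $f_{a-1}(x_l,y)>M_{a-1}$ for some $l$. Hence $\pi_a\leq s\pi_{a-1}+\eta$. Since $\pi_0=0$, we get $\pi_a\leq(s^a-1)\eta$.

Two given slots of the $a$th position hold independent samples of $X$ given $Y$. They agree with probability
\[
\expected\left[\frac{f_{a-1}(X,Y)}{n\,g_a(Y)}\right]
\leq\pi_{a-1}+\eta+\frac{M_{a-1}}{n\eta}
\leq s^{h-1}\eta+\frac{(\gamma\eta)^{-s^{h-1}}}{n}
\leq 2s^{h-1}\eta.
\]
For the first inequality we used that the quantity inside the expectation is a probability, and so is at most $1$. For the last we used \eqref{eq:n}. This proves the claim.

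There are fewer than $(ps)^2/2$ pairs of slots, so $\Omega_p$ has a repeated vertex with probability less than $p^2s^{h+1}\eta=\rho$. By \eqref{eq:good}, there is an outcome in which $\Omega_p$ is good and its $ps$ vertices are distinct. Let $V_t$ be the set of vertices in position $t$, ordered by their slots.

\medskip
\textbf{Verifying (ii).} Let $A$ be a set of $d-2$ vertices in the union. Take $x<y$ and $x'<y'$, all above $A$, with $x,x'\in V_i$ and $y,y'\in V_j$. If $i=j$, then $\chi(A\cup\{x,y\})=\chi(A\cup\{x',y'\})$ because $V_i$ is $2$-stable over the earlier parts. If $i<j$, then
\[
\chi(A\cup\{x,y\})=\chi(A\cup\{x',y\})=\chi(A\cup\{x',y'\}).
\]
The first equality is the $1$-stability of $V_i$, applied with a set $Q$ that contains the slot of $y$. The second is the $1$-stability of $V_j$ over the earlier parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $p=mh$. Let $C_0\geq2$ be given by Corollary \ref{cor:product} for uniformity $d-2$, with $p$ parts and $r^{p^2}$ colors, and put $s=T_{d-2}(C_0k)$. For a large enough $C\geq C_0$ we have $Bs^{d-2}\leq T_{d-2}(Ck)$. Indeed, both sides are linear in $k$ when $d=3$, and when $d\geq4$ a fixed power is absorbed by increasing the constant. Thus $T_3(Bs^{d-2})\leq T_d(Ck)$, and Proposition \ref{prop:key} gives sets $V_1<\dots<V_p$ of size $s$.

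Assign a $p\times p$ matrix to each $(d-2)$-subset $A$ of their union. Its $(i,j)$ entry is the color of $A\cup\{x,y\}$, where $x\in V_i$, $y\in V_j$ and $x<y$ lie above $A$, or $1$ if there is no such pair. This is well defined by (ii). Corollary \ref{cor:product} gives $k$-sets $U_i\subseteq V_i$ that are homogeneous for the matrix coloring.

Take two $d$-subsets of $U_1\cup\dots\cup U_p$ with the same profile. Their two largest elements lie in the same pair of parts, and what remains of the two sets has the same profile and so the same matrix. Both $d$-sets therefore have the same color. The required boxes are given by (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E_i\subseteq[n]^d$ consist of all orderings of the edges of color $i$. For $n\geq d^2$ we have $|E_i|\geq\ep\,d!\binom nd\geq\ep n^d/2$. Apply Theorem \ref{thm:density} with $m=r$, $h=d$ and $\gamma=\ep/2$. The extra factor $2^{T_{d-2}(Ck)^{d-1}}$ is absorbed into $T_d(Ck)$ by increasing $C$. We obtain a homogeneous family of $rd$ sets of size $k$ in which color $i$ occurs across $V_{i,1},\dots,V_{i,d}$. Deleting parts for as long as all colors survive leaves a member of $\F_k^{r,d}$.
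\end{proof}

When $r=2$, exactly $d$ of these $2d$ parts already span both colors, as required in \cite{FS,BLM}. To see this, recall that every part is a monochromatic clique. If two parts have different colors, take any $d$ parts that include them. If all parts have one color, take the $d$ sides of the box of the other color.

\section{Lower Bounds}

Both constructions use a number $n$ of vertices that is divisible by $rd$. In that case $\binom nd=\frac nd\binom{n-1}{d-1}$ is divisible by $r$, which lets us treat every $\ep<1/r$.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $q=\lceil k/(rd)\rceil$, which we may assume is at least $d$. Take an $r$-coloring $\phi$ on $R_d(q;r)-1$ vertices with no monochromatic $K_q^{(d)}$. Form $rd$ disjoint copies of this vertex set, and color the $i$th copy by $\phi+i$ modulo $r$. All colors now appear equally often. The number of remaining edges is divisible by $r$, so we can share them equally among the colors. The resulting coloring is $\ep$-balanced for every $\ep<1/r$.

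Any $k$ vertices include at least $q$ from one copy, so there is no monochromatic $K_k^{(d)}$. Each part of a member of $\F_k^{r,d}$ is such a clique. This proves $R_\ep^r(\F_k^{r,d})\geq R_d(q;r)$.

For the other bound, let $b=\lfloor k/d\rfloor$, and let $K$ be the complete $d$-partite $d$-uniform hypergraph with parts of size $b$. Every member of $\F_k^{r,d}$ contains a copy of $K$ in color $1$. Indeed, take an edge $e$ of color $1$, and choose $|e\cap V_i|$ disjoint $b$-subsets of each part $V_i$. All transversals of these $d$ subsets have the same profile as $e$.

Let $x=\ep^{-b^{d-1}/(2d)}$, and let $n$ be the largest multiple of $rd$ smaller than $x$. When $k_0$ is large, $\binom nd\geq n\geq\sqrt x\geq1/\ep$. Give color $1$ to a uniformly random set of $M=\lceil\ep\binom nd\rceil$ edges. Since $M\leq\binom nd/r$, we can color the other edges with colors $2,\dots,r$ so that each appears at least $M$ times. The density of color $1$ is at most $\min\{1/2,2\ep\}\leq\sqrt\ep$. Hence the expected number of copies of $K$ in color $1$ is at most
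\[
n^{db}\,\ep^{b^d/2}<1.
\]
Some outcome is therefore an $\ep$-balanced coloring with no member of $\F_k^{r,d}$, and so $R_\ep^r(\F_k^{r,d})>n\geq\ep^{-b^{d-1}/(4d)}$.
\end{proof}

\section{Measurable Colorings}

Bowen, Lamaison and M\"uyesser \cite{BLM} observed that the proof of the Brodski\u{\i}--Eggleston theorem \cite{Egg} produces Cantor sets with the required colors between them. What they lacked was continuity of the coloring inside each set. Continuity on a single perfect set is the kind of conclusion provided by Mycielski's theorem \cite{Myc}, and the theorems of Eggleston and Mycielski have been combined in other ways in \cite{MRZ}. We obtain both properties together by repeatedly doubling the coordinates of a compact set of positive measure.

We will use Galvin's theorem \cite{Gal} (see \cite[Theorem 19.7]{Kec}) in the following form.

\begin{theorem}[Galvin]\label{thm:galvin}
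If $D$ is a Cantor set and $f:[D]^2\to[r]$ is continuous, then $f$ is constant on $[C]^2$ for some Cantor set $C\subseteq D$.
\end{theorem}

Fix $f$ as in Theorem \ref{thm:measure}. In the next two lemmas $S$ is a finite set.

\begin{lemma}\label{lem:refine}
Let $\delta>0$. Every measurable set $B\subseteq\mathbb{R}^S$ of positive measure contains a compact set $A$ of positive measure such that:
\begin{enumerate}[(i)]
\item the projections of $A$ to the coordinates are pairwise disjoint and have diameter at most $\delta$;
\item for all distinct $u,v\in S$, the value $f(x_u,x_v)$ is the same for all $x\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points with two equal coordinates form a null set. The remaining points are covered by countably many rational boxes whose sides are pairwise disjoint and have length at most $\delta$. Split each box into finitely many measurable pieces according to the values $f(x_u,x_v)$. One of the pieces meets $B$ in positive measure, and inner regularity gives $A$.
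\end{proof}

\begin{lemma}\label{lem:double}
Let $A\subseteq\mathbb{R}^S$ be compact and of positive measure. Let $A^*$ be the set of $x\in\mathbb{R}^{S\times\{0,1\}}$ such that $(x_{u,\sigma(u)})_{u\in S}\in A$ for every $\sigma:S\to\{0,1\}$. Then $A^*$ is compact and of positive measure.
\end{lemma}

\begin{proof}
We double one coordinate at a time. Let $\mu$ denote Lebesgue measure on $\mathbb{R}$, and write $A_z=\{y:(y,z)\in A\}$. The set of $(y,y',z)$ with $y,y'\in A_z$ is compact, and its measure is $\int\mu(A_z)^2\,dz$. This is positive because $\int\mu(A_z)\,dz>0$. After every coordinate has been doubled in this way, the resulting set is $A^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Let $S_t=[2r]\times\{0,1\}^t$, and identify $S_{t+1}$ with $S_t\times\{0,1\}$. Thus the sets $S_t$ are the levels of $2r$ binary trees. The set of $x\in\mathbb{R}^{2r}$ with $f(x_{2i-1},x_{2i})=i$ for all $i\in[r]$ is a product of non-null sets. Apply Lemma \ref{lem:refine} to it with $\delta=1$, obtaining $A_0$. Given $A_t\subseteq\mathbb{R}^{S_t}$, obtain $A_{t+1}$ by applying Lemma \ref{lem:refine} to $A_t^*$ with $\delta=2^{-t-1}$.

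For $u\in S_t$, let $I_u$ be the projection of $A_t$ to coordinate $u$. For distinct $u,v\in S_t$, let $K_{u,v}\subseteq\mathbb{R}^2$ be its projection to coordinates $u$ and $v$. These sets are compact and non-empty, and $f$ is constant on each $K_{u,v}$. If $u'$ and $v'$ are children of $u$ and $v$ respectively, then $A_{t+1}\subseteq A_t^*$ implies
\[
I_{u'}\subseteq I_u\qquad\text{and}\qquad K_{u',v'}\subseteq K_{u,v}.
\]

Each infinite branch $(u_t)_{t\geq0}$ determines a point, the unique element of $\bigcap_tI_{u_t}$. This map on branches is continuous, and it is injective because the sets $I_u$ on each level are disjoint. Let $D_i$ be the image of the branches of the $i$th tree. Then $D_1,\dots,D_{2r}$ are disjoint Cantor sets.

Let $y\neq y'$ be the points determined by branches $(u_t)$ and $(v_t)$, and fix any $t$ with $u_t\neq v_t$. For $l\geq t$, the non-empty set $K_{u_l,v_l}$ lies in $K_{u_t,v_t}$, and all its points are within $2^{-l}$ of $(y,y')$ in each coordinate. Since $K_{u_t,v_t}$ is closed, it contains $(y,y')$. Therefore $f(y,y')$ depends only on $u_t$ and $v_t$.

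Taking $t=0$ shows that $f$ is constant on each $D_i\times D_j$ with $i\neq j$, and equals $i$ on $D_{2i-1}\times D_{2i}$. For pairs inside $D_i$, the same fact shows that $f$ is locally constant on $[D_i]^2$. Theorem \ref{thm:galvin} now gives the sets $C_i\subseteq D_i$.
\end{proof}

\section{Discussion}

Two quantitative gaps remain. The first concerns two and three colors. Here the lower bound in Proposition \ref{prop:lower} is the ordinary Ramsey number, whose tower height is known only to be $d-1$ or $d$. A proof of the Erd\H{o}s--Hajnal--Rado conjecture would make Theorem \ref{thm:main} sharp for every $r\geq2$ and fixed $\ep$.

The second concerns very small $\ep$ when $d\geq4$. Our upper bound on the exponent of $1/\ep$ is then a tower of height $d-2$, while our lower bound is of order $k^{d-1}$.

\begin{question}
For $d\geq4$, is $R_\ep^r(\F_k^{r,d})\leq\ep^{-Ck^{d-1}}\,T_d(Ck)$ for some $C=C(r,d)$?
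\end{question}

Proposition \ref{prop:key} already has an exponent of this shape. The loss comes entirely from the final application of Corollary \ref{cor:product}, which requires the boxes to be much larger than the pattern we keep. The difficulty is already present in the following question about graphs.

\begin{question}
Is there an absolute constant $C$ such that the following holds for every $k\geq2$ and all sufficiently large $n$? If $G$ is a bipartite graph with parts of size $n$ and at least $n^{2-k^{-C}}$ edges, then every two-coloring of the $4$-cycles of $G$ contains a copy of $K_{k,k}$ whose $4$-cycles all have the same color.
\end{question}

Theorem \ref{thm:density}, with $d=4$, $m=1$ and $h=2$, gives this conclusion for graphs with at least $n^{2-2^{-Ck}}$ edges.

\end{document}
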